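\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{fullpage}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\inv}{^{-1}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Shelling the complex of free factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of Hatcher and Vogtmann's theorem that the complex of free factors of a free group of rank $n$ is homotopy equivalent to a wedge of $(n-2)$-spheres. The proof shows that the complex is shellable.
\end{abstract}

\maketitle

\section{Introduction}

The flags of nonzero proper subspaces of $\Q^n$ are the simplices of a building, which by the Solomon--Tits theorem \cite{Sol} is homotopy equivalent to a wedge of $(n-2)$-spheres. One can see this by listing the top-dimensional simplices in order of their distance from a fixed one. Each then meets the union of its predecessors in a union of codimension-one faces. A list with this property is called a \emph{shelling}.

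Now let $F$ be a free group of rank $n\geq 2$, and let $FC_n$ be the complex whose simplices are the chains of nontrivial proper free factors of $F$.

\begin{theorem}[Hatcher--Vogtmann \cite{HV}]\label{main}
$FC_n$ is homotopy equivalent to a wedge of spheres of dimension $n-2$.
\end{theorem}

The proof in \cite{HV} works with spheres in a $3$-manifold. It uses Laudenbach's theorem, normal forms and surgery, a connectivity theorem for nonseparating sphere systems, and a spectral sequence of Quillen. Br\"uck and Gupta \cite{BG} proved the corresponding result for conjugacy classes of free factors, using the contractibility of Outer space and of relative free splitting complexes.

We prove Theorem~\ref{main} by writing down a shelling of $FC_n$. To our knowledge shellability is new. In Section~2 we order the bases of $F$ by word length, and show how to recognize the least basis adapted to a flag of free factors. In Section~3 we list the maximal flags according to their least bases, breaking ties lexicographically. Apart from reduced words, the only fact about free groups that we need is the following standard one (\cite{MKS}, p.~117): if $H\leq K$ are free factors of $F$, then $H$ is a free factor of $K$.

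The closest antecedent of the method is Culler and Vogtmann's proof that Outer space is contractible \cite{CV}, in the form given in \cite{Vog}. The lexicographic norm, and the use of a determinant to match up two bases, are taken from there. Theorem~\ref{least} below is a version, relative to a flag, of Whitehead's theorem on length reduction \cite{Wh}; see \cite{Dic} for other proofs of Whitehead's theorem and \cite{Ger} for an extension to subgroups. We prove it directly, using an inequality for cuts that is familiar from the theory of ends of groups \cite{DD}. The tie-breaking follows the lexicographic shellings of Bj\"orner and Wachs \cite{BW}. No result from these works is assumed.

\section{Bases and cuts}

The \emph{letters} of a basis $B$ of $F$ are the elements of $B^\pm=B\cup B\inv$, and we identify bases that have the same letters. Write $|w|_B$ for the length of the reduced word for $w$. Fix a basis $W_0$, list the one-element subsets of $F$ as $W_1,W_2,\dots$, and set
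\[
\norm B=\Bigl(\,\sum_{w\in W_j}|w|_B\Bigr)_{j\geq 0}.
\]
Such sequences are added termwise and compared lexicographically. The norm determines $B$, since it tells us which elements have length one. An ordered basis is determined by the words expressing the elements of $W_0$ in it, so a bound on the first term of $\norm B$ leaves only finitely many possibilities for $B$. Thus the norm totally orders the bases, and each basis has finitely many predecessors.

A subset $C\subseteq F$ \emph{separates} two elements if it contains exactly one of them. Let $|C|_w$ be the number of $g\in F$ such that $C$ separates $g$ from $gw$. If this is finite for every $w$ we call $C$ a \emph{cut}, and set
\[
\norm C=\Bigl(\,\sum_{w\in W_j}|C|_w\Bigr)_{j\geq 0}.
\]
Complements and left translates of $C$ are cuts of the same norm. If $C$ and $D$ are cuts then so are $C\cap D$ and $C\cup D$, and
\begin{equation}\label{submod}
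\norm{C\cap D}+\norm{C\cup D}\leq\norm C+\norm D.
\end{equation}
In fact this holds termwise: a pair separated by $C\cap D$ or $C\cup D$ is separated by $C$ or $D$, and a pair separated by both of the former is separated by both of the latter.

Given a basis $B$, let $T_B$ be the Cayley tree, with an edge $\{g,gb\}$ labeled $b$ for each $g\in F$ and $b\in B$. For $v\neq 1$ let $[v]=[v]_B$ be the set of elements whose reduced word begins with that of $v$. If the last letter of $v$ is $b^{\pm1}$, then $[v]$ is one side of an edge labeled $b$. Since $F$ permutes these edges simply transitively, $|[v]|_w$ is the number of occurrences of $b^{\pm1}$ in the reduced word for $w$. Hence $[v]$ is a cut, and
\begin{equation}\label{sum}
\norm{[v]}=\norm{[b]},\qquad\qquad \norm B=\sum_{b\in B}\norm{[b]}.
\end{equation}
For $A\subseteq B^\pm$ we write $[A]=\bigcup_{c\in A}[c]$.

\begin{definition}
Let $b$ be a letter of the basis $B$. A \emph{Whitehead set} for $b$ is a set $A\subseteq B^\pm$ containing exactly one of $b$ and $b\inv$. A subgroup $H$ \emph{protects} $b$ in $B$ if every Whitehead set $A$ for $b$ with $\norm{[A]}<\norm{[b]}$ meets $H$.
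\end{definition}

If $H$ protects $b$, then so does every larger subgroup.

A \emph{flag} $\sigma$ is a chain $1=H_0<H_1<\cdots<H_k=F$ of free factors. A basis is \emph{adapted} to $\sigma$ if each $H_i$ is generated by a subset of it. Every flag has an adapted basis, because $H_{i-1}$ is a free factor of $H_i$. We call the adapted basis of smallest norm the \emph{least basis} of $\sigma$. The \emph{level} $\ell(g)$ of $g\in F$ is the smallest $i$ with $g\in H_i$. In any adapted basis, the level of $g\neq1$ is the largest level of a letter in its reduced word.

\begin{theorem}\label{least}
A basis $B$ adapted to $\sigma$ is the least basis of $\sigma$ if and only if each $b\in B$ is protected by $H_{\ell(b)-1}$.
\end{theorem}

Written out, the condition is that for every letter $b$,
\begin{equation}\tag{$*$}
\norm{[A]}\geq\norm{[b]}\ \text{ whenever $A$ is a Whitehead set for $b$ with no letter of level less than $\ell(b)$.}
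\end{equation}
The main step is to extend this inequality to more general cuts. With $b\in B$ fixed, call an edge $\{g,gc\}$ of $T_B$ \emph{good} if $H_{\ell(c)}$ contains both $b$ and $g$. This does not depend on which endpoint is called $g$, and if one edge of the line $g\langle c\rangle$ is good then they all are.

\begin{lemma}\label{prune}
Let $B$ be adapted to $\sigma$ and satisfy $(*)$, and let $b\in B$. Suppose $C$ is a cut such that
\begin{enumerate}
\item[(i)] $C$ separates $b^m$ from $b^{-m}$ for all large $m$, and
\item[(ii)] every edge of $T_B$ whose endpoints are separated by $C$ is good.
\end{enumerate}
Then $\norm C\geq\norm{[b]}$.
\end{lemma}

\begin{proof}
We may replace $C$ by its complement whenever convenient. Say that $C$ \emph{splits} $[v]$ if it separates two elements of $[v]$, and hence the endpoints of some edge in $[v]$. Since $C$ is a cut, it splits only finitely many of the sets $[v]$. We use induction on their number.

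If there are none, arrange that $1\notin C$. Then $C=[A]$ for some $A\subseteq B^\pm$. By (i), $A$ is a Whitehead set for $b$, and by (ii) its letters have level at least $\ell(b)$. So $(*)$ applies.

Otherwise choose $v$ of maximal length such that $C$ splits $D=[v]$. Write $v=ua$, where $a$ is the last letter of $v$. The components of $T_B-\{v\}$ have vertex sets $v[c]$ for $c\in B^\pm$. One of these is $v[a\inv]=F-D$. The others are the sets $[vc]$ with $c\neq a\inv$, and $C$ splits none of them. Arrange that $[va]\subseteq C$.

Of the two sets $C\cap D$ and $F-(C\cap D)$, the one not containing $v$ has the form $v[A]$. Here $A$ is a Whitehead set for $a$, since $C\cap D$ contains $v[a]$ and misses $v[a\inv]$. If $c\in A$ and $c\neq a^{\pm1}$, then $C$ separates $v$ from $vc$, so (ii) gives $\ell(c)\geq\ell(v)\geq\ell(a)$. Therefore $(*)$ and \eqref{sum} yield
\[
\norm{C\cap D}=\norm{[A]}\geq\norm{[a]}=\norm D,
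\]
and \eqref{submod} gives $\norm{C\cup D}\leq\norm C$.

It remains to check that the inductive hypothesis applies to $C\cup D$. A power of $b$ that begins with $v$ and is longer than $v$ begins with $va$, so it already lies in $C$. Thus (i) persists. For (ii), the only edge whose endpoints can be newly separated is $\{u,v\}$. In that case $u\notin C$, while $ua^2\in C$. So $C$ separates the endpoints of some edge of the line $u\langle a\rangle$, and hence $\{u,v\}$ is good. Finally, each set $[x]$ contains $D$, lies in $D$, or is disjoint from $D$. In each case $C\cup D$ can split $[x]$ only if $C$ does, and $C\cup D$ does not split $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{least}]
Suppose $(*)$ holds, and let $B'$ be any basis adapted to $\sigma$. The elements of level $i$ in $B$ and in $B'$ give two bases of the free abelian group $H_i^{ab}/H_{i-1}^{ab}$. Choose a nonzero term in the determinant of the matrix relating them. Doing this for each $i$, we obtain a level-preserving bijection $b\mapsto b'$ from $B$ to $B'$ such that $b'$ has nonzero exponent sum in the $B'$-word for $b$. To prove $\norm B\leq\norm{B'}$, it suffices by \eqref{sum} to show that $\norm{[b]_B}\leq\norm{[b']_{B'}}$ for each $b$.

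Write $b$ as a reduced $B'$-word $hzh\inv$ with $z$ cyclically reduced. Then $b'$ or its inverse occurs in $z$. Let $y$ be the initial segment of $hz$ ending with such an occurrence, and put $C=[y]_{B'}$, so that $\norm C=\norm{[b']_{B'}}$. For $m\geq1$ the cut $C$ contains $b^m=hz^mh\inv$ but not $b^{-m}$, which is (i). For (ii), suppose $C$ separates $g$ from $gc$, where $c\in B^\pm$. Then the geodesic from $g$ to $gc$ in $T_{B'}$ crosses an edge labeled $b'$ with endpoint $y$. So the $B'$-word for $c$ involves $b'$ and has $g\inv y$ as an initial segment. It follows that
\[
\ell(c)\geq\ell(b')=\ell(b)\geq\ell(y)\qquad\text{and}\qquad \ell(c)\geq\ell(g\inv y).
\]
Hence $H_{\ell(c)}$ contains $b$ and $g$. The lemma now gives the required inequality.

Conversely, suppose $(*)$ fails for $b$ and $A$. We apply the usual Whitehead move. Let $a$ be whichever of $b^{\pm1}$ lies in $A$, let $\epsilon$ be the characteristic function of $A$, and for each letter $c\neq a^{\pm1}$ define $\hat c$ by
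\[
c=a^{\epsilon(c)}\,\hat c\,a^{-\epsilon(c\inv)}.
\]
The elements $\hat c$ and $a^{\pm1}$ are the letters of a basis $\hat B$. This basis is adapted to $\sigma$, since each $H_i$ either contains $a$ or has $\hat c=c$ for all of its letters.

Take a reduced $B$-word $w=a^{m_0}c_1a^{m_1}\cdots c_sa^{m_s}$ with all $c_j\neq a^{\pm1}$, and rewrite it in $\hat B$. The exponent of $a$ between $\hat c_j$ and $\hat c_{j+1}$ is $m_j-\epsilon(c_j\inv)+\epsilon(c_{j+1})$. If $c_{j+1}=c_j\inv$ this equals $m_j$, which is then nonzero. So no $\hat c_j$ cancels, and each $\hat c$ occurs as often as $c$ did. The initial exponent is $m_0+\epsilon(c_1)$, or $m_0$ if $s=0$, and this is positive exactly when $w\in[A]$. Thus $[a]_{\hat B}=[A]$, and by \eqref{sum}
\[
\norm{\hat B}=\norm B-\norm{[b]}+\norm{[A]}<\norm B.\qedhere
\]
\end{proof}

\section{The shelling}

We regard a flag $1=H_0<\cdots<H_k=F$ as the simplex of $FC_n$ with vertices $H_1,\dots,H_{k-1}$, allowing the empty simplex. An ordering $b_1,\dots,b_n$ of a basis determines a flag with $H_i=\langle b_1,\dots,b_i\rangle$. Such flags are called \emph{chambers}, and they have dimension $n-2$. If $B$ is adapted to $\sigma$, then ordering $B$ by level gives a chamber that contains $\sigma$ and to which $B$ is adapted. In particular $FC_n$ is the union of its chambers.

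Fix once and for all an arbitrary total order $<$ on the elements of each basis. Let $\gamma=(H_0<\cdots<H_n)$ be a chamber, let $B$ be its least basis, and let $b_i\in B$ be the element of level $i$. Let $r_i$ be the smallest $r$ such that $H_r$ protects $b_i$ in $B$. By Theorem~\ref{least}, $r_i<i$. The \emph{labels} of $\gamma$ are the pairs
\[
\lambda_i=(-r_i,\,b_i)\in\Z\times B,
\]
compared lexicographically. A vertex $H_i$ of $\gamma$ is a \emph{descent} if $\lambda_i>\lambda_{i+1}$.

Order the chambers by the norms of their least bases, and order those with the same least basis lexicographically by $(\lambda_1,\dots,\lambda_n)$. This is a total order in which each chamber has finitely many predecessors. The next proposition says that it is a shelling.

\begin{proposition}\label{shell}
A face $\sigma$ of a chamber $\gamma$ lies in an earlier chamber if and only if $\sigma$ omits a descent of $\gamma$.
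\end{proposition}

\begin{proof}
We will use the following observation twice. Suppose a chamber $\gamma'$ has the same least basis $B$ as $\gamma$, and orders it as $b_1,\dots,b_{i-1},b_j,\dots$ with $r_j<i$. Since $\gamma$ and $\gamma'$ share $H_0,\dots,H_{i-1}$, the labels of $\gamma'$ begin $\lambda_1,\dots,\lambda_{i-1},\lambda_j$.

Suppose $\sigma$ omits a descent $H_i$. We may assume it omits no other vertex. If a basis of smaller norm than $B$ is adapted to $\sigma$, then it is adapted to some chamber containing $\sigma$, and that chamber precedes $\gamma$. Otherwise $B$ is the least basis of $\sigma$. It is then also the least basis of the chamber $\gamma'\supset\sigma$ obtained by interchanging $b_i$ and $b_{i+1}$. By Theorem~\ref{least} applied to $\sigma$, the group $H_{i-1}$ protects $b_{i+1}$, so $r_{i+1}<i$. The labels of $\gamma'$ therefore begin $\lambda_1,\dots,\lambda_{i-1},\lambda_{i+1}$, and $\gamma'$ precedes $\gamma$.

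Now suppose $\sigma$ contains every descent. If $H_p<H_q$ are consecutive terms of the flag $\sigma$, then $\lambda_{p+1}<\cdots<\lambda_q$, and so
\[
r_q\leq\cdots\leq r_{p+1}\leq p.
\]
Thus $H_p$ protects every element of the block $b_{p+1},\dots,b_q$. By Theorem~\ref{least}, $B$ is the least basis of $\sigma$. Let $\gamma'\neq\gamma$ be a chamber containing $\sigma$. Its least basis is adapted to $\sigma$, so if this basis is not $B$ then $\gamma'$ comes after $\gamma$. If it is $B$, then $\gamma'$ arises by permuting the $b_i$ within blocks. At the first position $i$ where the two orderings differ, $\gamma'$ has an element $b_j$ with $p<i<j\leq q$ for some block. Then $r_j\leq p<i$, so the labels of $\gamma'$ begin $\lambda_1,\dots,\lambda_{i-1},\lambda_j$. Since $\lambda_j>\lambda_i$, again $\gamma'$ comes after $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{shell}, each chamber meets the union of its predecessors in the union of the codimension-one faces opposite its descents. Taking $\sigma$ empty shows that the first chamber is the only one without descents. Call a chamber \emph{full} if all its vertices are descents. A full chamber is attached along its whole boundary. Any other chamber after the first is attached along some but not all of its codimension-one faces, so it deformation retracts onto their union.

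Let $K$ be the subcomplex obtained by deleting the interiors of the full chambers. Then $K$ is an increasing union of contractible subcomplexes, so it is contractible. Hence $FC_n\simeq FC_n/K$, which is a wedge of $(n-2)$-spheres, one for each full chamber.
\end{proof}

\section{Links and apartments}

The Cohen--Macaulay property, also established in \cite{HV}, follows from the same shelling. Let $\tau$ be a $k$-simplex with $k<n-2$, and list the chambers containing $\tau$ in the order above. Proposition~\ref{shell}, applied to the faces $\sigma\supseteq\tau$, shows that this list gives a shelling of the link of $\tau$. By the argument just given, the link is homotopy equivalent to a wedge of $(n-k-3)$-spheres.

Finally, the wedge in Theorem~\ref{main} is countably infinite. The $n!$ chambers obtained by ordering a given basis form an $(n-2)$-sphere in $FC_n$, the analog of an apartment in a building. So each of the infinitely many chambers occurs in a top-dimensional cycle, and $\widetilde H_{n-2}(FC_n)$ is not finitely generated.

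\end{document}
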